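\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\Qev}{Q_{\mathrm{ev}}}
\newcommand{\Der}{\mathrm D}
\newcommand{\T}{\mathsf T}
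\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hess}{Hess}

\title{Counting Belief Propagation Fixed Points on Factor Graphs:\\
Arbitrary Alphabets, Derangements, and Total Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What is the number of fixed points of belief propagation when variables
take more than two values, or factors involve more than two variables?
Watanabe recently found the generic number of complex fixed points for
binary pairwise models. We find it for every finite factor graph and all
alphabet sizes. It is a state sum over integer labels on the incidences.
With $P=\sum_{j\ge2}(j-1)e_j$ built from elementary symmetric polynomials,
a variable with $q$ values contributes a coefficient of
$1+P+\dots+P^{q-1}$, and a factor contributes a coefficient of $1/(1-P)$,
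which is a block derangement number. The sum bounds the number of isolated
fixed points of every model, and explicit charts exhibit all fixed points
at strong field. For pairwise models with totally positive interactions we
prove a maximum principle: at a real fixed point, whatever the signs of
the messages, all cumulative beliefs lie between zero and one. This
determines the index of each sign sector at every positive field. If all
vertices of degree at least four are binary, it gives the exact minimum
number of real fixed points, counted with multiplicity, and strong fields
attain that minimum. An example with three vertices shows that the degree
condition cannot be dropped.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} belief propagation, factor graph, tensor
network, generic degree, block derangement, total positivity, fixed point
index

\noindent\textbf{MSC2020.} 62R01, 14N10, 14P05, 05A15, 15B48, 82B20

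\section{Introduction}\label{sec:intro}

How does the number of fixed points of belief propagation (BP) depend on
the graphical model? For the Ising model on a loopless multigraph
$G=(V,E)$, Watanabe \cite{W1} proved that the generic number of complex
fixed points is
\begin{equation}\label{eq:binary}
 \sum_{S\subseteq E}\prod_{i\in V}\varphi(d_S(i)),\qquad
 \varphi(0)=1,\quad \varphi(d)=d-1\quad(d\ge1),
\end{equation}
where $d_S(i)$ is the degree of $i$ in $S$. He also proved that, for
nonzero real couplings, the least number of real fixed points over all
external fields is $2^{\nu(G)}$, where $\nu(G)$ is the cycle rank.

Those proofs reduce each edge to one quadratic equation. No such reduction
is available for multi-state Markov random fields, higher-order factors,
or tensor networks. Our first theorem gives the generic count for all of
these models by a single formula. Its proof replaces elimination by one
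differentiation of the Bethe partition function. Our second theorem
extends the real count to arbitrary alphabets, with total positivity in
place of the sign condition on an Ising coupling.

\subsection{Two main results}

A \emph{factor graph} $\cG$ is a finite bipartite multigraph with variable
nodes $V$, factor nodes $F$, and incidences $\cE$. We omit isolated nodes
and write $\cE_v$ for the set of incidences at a node $v$. The variable
$i$ has the alphabet $\{0,\dots,q_i-1\}$, where $q_i\ge2$. The parameters
are a field $\phi_i\in(\C^*)^{q_i}$ for each variable, and a complex
tensor $\psi_\alpha$ for each factor, with one index for each
$e\in\cE_\alpha$. A \emph{fixed point} always means an admissible one,
that is, one whose beliefs can be normalized (Section~\ref{sec:messages}).

Attach an indeterminate $z_e$ to each incidence, and let
$z^A=\prod_{e\in A}z_e$. Put $q_\alpha=\infty$ for every factor $\alpha$.
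For every node $v$, of either kind, define
\begin{equation}\label{eq:W}
 P_v=\sum_{A\subseteq\cE_v,\ |A|\ge2}(|A|-1)z^A,
 \qquad W_v=\sum_{0\le t<q_v}P_v^{\,t}.
\end{equation}
For $k\in\N^{\cE}$, let $W_v[k]$ be the coefficient of
$\prod_{e\in\cE_v}z_e^{k_e}$ in $W_v$. The state sum is
\begin{equation}\label{eq:Q}
 Q(\cG)=\sum_{k\in\N^{\cE}}\ \prod_{v\in V\cup F}W_v[k].
\end{equation}
It is finite, because $W_i[k]\ne0$ forces $k_e<q_i$ for $e\in\cE_i$.

A field is \emph{$\delta$-strong} if, at each variable and for any two
distinct letters, the smaller of the two values $|\phi_i(x)|$ is less than
$\delta$ times the larger. \emph{Regular} tensors are defined in
Definition~\ref{def:regular}. Generic tensors are regular, and so is every
matrix with no vanishing minor.

\begin{theorem}[The generic degree of a factor graph]\label{thm:degree}
Let $\cG$ be a factor graph with arbitrary alphabet sizes.
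\begin{enumerate}[label=\textup{(\roman*)}]
\item For generic $(\phi,\psi)$, BP has exactly $Q(\cG)$ complex fixed
points, and all are simple. For arbitrary $(\phi,\psi)$, the isolated
fixed points have total multiplicity at most $Q(\cG)$.
\item Fix regular tensors $\psi_\alpha$. There is $\delta>0$ such that
every $\delta$-strong field has exactly $Q(\cG)$ fixed points, all simple.
They lie in finitely many charts, in each of which the field ratios are
pure powers of the coordinates, as in \eqref{eq:power}. The same count
holds for these $\psi_\alpha$ and generic fields.
\end{enumerate}
\end{theorem}

A \emph{pairwise model} on a loopless multigraph $G=(V,E)$ has one matrix
factor for each edge. Such a factor has $W_\alpha=\sum_t(z_ez_{e'})^t$, so
its two incidences carry the same label, and
\begin{equation}\label{eq:pairwise}
 Q(G)=\sum_{k\in\N^E}\prod_{i\in V}W_i[k].
\end{equation}
If all $q_i=2$, then $W_i=1+P_i$, and \eqref{eq:pairwise} is
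\eqref{eq:binary}.

The second result concerns real fixed points, whose messages may have
entries of both signs. A matrix is \emph{totally positive} if all its
minors are positive. We call a pairwise model totally positive if each
edge matrix is totally positive, either as given or after the order of
its columns is reversed. For an Ising edge these two cases are the two
signs of a nonzero coupling. Put
\[
 P_i^{\pm}=\sum_{\substack{A\subseteq\cE_i\\ |A|=2,4,6,\dots}}
             (\pm1)^{|A|/2-1}z^A,\qquad
 W_i^\pm=\sum_{0\le t<q_i}(P_i^\pm)^t,
\]
and, for $S\subseteq E$,
\begin{equation}\label{eq:real-sums}
 \Qev(G)=\sum_{k\in\N^E}\prod_iW_i^+[k],\qquad
 \Delta_S=\sum_{\substack{k\in\N^E\\ k\equiv1_S\ (\mathrm{mod}\ 2)}}
              \prod_iW_i^-[k].
\end{equation}
The \emph{sector} $S$ consists of the real fixed points at which the
messages with first and last entries of opposite signs are exactly those
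on the edges of $S$. Let $R(\phi)$ be the number of real fixed points
counted with multiplicity. We put $R(\phi)=\infty$ if one of them is not
isolated among the complex fixed points. By
Theorem~\ref{thm:degree}(ii), all multiplicities are one for almost every
field.

\begin{theorem}[Real fixed points of totally positive models]
\label{thm:real}
Fix a totally positive pairwise model with arbitrary alphabet sizes, and
let $\phi$ range over the fields with positive entries.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The beliefs $\mu_i$ of every real fixed point satisfy
\begin{equation}\label{eq:max}
 0<\sum_{x<r}\mu_i(x)<1\qquad(0<r<q_i).
\end{equation}
\item For every $\phi$, the sector $S$ is compact and has fixed point
index $\Delta_S$. It is therefore nonempty if $\Delta_S\ne0$, and
$R(\phi)\ge\sum_S|\Delta_S|$.
\item At every sufficiently strong field there are exactly $Q(G)$ complex,
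$\Qev(G)$ real, and one positive fixed point, and all are simple.
\item If every vertex of degree at least four is binary, then
\begin{equation}\label{eq:min}
 \min_\phi R(\phi)=\Qev(G).
\end{equation}
Without this condition \eqref{eq:min} can fail: there is a model on three
vertices with $\Qev(G)=10$ and $\min_\phi R(\phi)=\sum_S|\Delta_S|=8$.
\end{enumerate}
\end{theorem}

For binary variables, $\Delta_S=\pm1$ when all degrees in $S$ are even,
and $\Delta_S=0$ otherwise. This recovers the minimum $2^{\nu(G)}$ of
\cite{W1}, for distinct fixed points. On a cycle with $q\times q$
matrices, fixed points come from eigenvalues of the transfer matrix, and
$Q=\Qev=q$. This agrees with the theorem of Gantmacher and Krein that
totally positive matrices have real spectrum \cite{GK}.
Theorem~\ref{thm:real} may be read as a nonlinear counterpart of that
fact on general graphs.

\subsection{A running example}

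Take $G=K_4$ with three values at each vertex. Then
$P_i=z_1z_2+z_1z_3+z_2z_3+2z_1z_2z_3$. Up to permutation of the labels,
the nonzero coefficients are
\[
\begin{array}{c|ccccccc}
 k&000&110&220&111&211&221&222\\ \hline
 W_i[k]&1&1&1&2&2&4&4\\
 W_i^\pm[k]&1&1&1&0&2&0&0
\end{array}
\]
Grouping the terms of the two state sums by the support of $k$ gives:
\begin{center}
\begin{tabular}{@{}lcccccc@{}}
\toprule
Support&Empty&Triangle&Four-cycle&$K_4-e$&$K_4$&Total\\
\midrule
$Q$&1&8&6&480&6048&6543\\
$\Qev$&1&8&6&72&48&135\\
\bottomrule
\end{tabular}
\end{center}
Thus a generic ternary model on $K_4$ has $6543$ complex fixed points.
With totally positive interactions the minimum real count is $135$. The
corresponding binary numbers are $48$ and $8$.

\subsection{Related work}

The closest work is \cite{W1}. The notion of admissibility, the idea of
power-map charts at strong field, and the sign sectors come from there,
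as does the binary case of \eqref{eq:max}. The sequel \cite{W2} proves
that every real Ising model has finitely many complex fixed points. It
also obtains the multiplicity bound and the signed sector sums in the
binary pairwise case. Gaussian BP is counted in \cite{W3}. Knoll, Mehta,
Chen, and Pernkopf \cite{KMCP} compute fixed points of binary models by
homotopy continuation.

Stationarity of the Bethe function at fixed points is classical
\cite{YFW}, and \cite{W2} combines it with valuations along a curve of
solutions. We instead differentiate with respect to an entry of a factor.
Counting critical points by degeneration is a familiar method in
likelihood geometry \cite{ABFKST,AEP}. Nonvanishing of minors appears
there as the condition for a scaled Segre variety to have full likelihood
degree \cite{Amendola}. The coefficients of $1/(1-P)$ count block
derangements by a theorem of MacMahon, and they are the maximal numbers
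of regular totally mixed Nash equilibria \cite{MM,Vidunas}. We derive the
version needed here directly. Our index computation uses a determinant
factorization of the kind introduced for BP by Watanabe and Fukumizu
\cite{WF}.

\subsection{Organization}

Section~\ref{sec:family} sets up the family of fixed points, and
Section~\ref{sec:corner} solves a local problem at one factor.
Section~\ref{sec:strong} assembles these local solutions and proves
Theorem~\ref{thm:degree}. Section~\ref{sec:real} proves
Theorem~\ref{thm:real}.

\section{The BP family of a factor graph}\label{sec:family}

\subsection{Messages and admissibility}\label{sec:messages}

An incidence $e$ between a variable $i$ and a factor $\alpha$ carries two
messages in $\Pp^{q_i-1}$: the message $n_e$ goes to the factor, and
$m_e$ goes to the variable. Products of vectors are taken entrywise. For
representatives of the messages, put
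\[
 Z_\alpha=\sum_{\mathbf x}\psi_\alpha(\mathbf x)
            \prod_{e\in\cE_\alpha}n_e(x_e),\qquad
 Z_i=\sum_x\phi_i(x)\prod_{e\in\cE_i}m_e(x),\qquad
 Z_e=\sum_xn_e(x)m_e(x).
\]
Write $\nabla_e$ for the gradient in $n_e$. The BP equations are
\begin{equation}\label{eq:bp}
 n_e\propto\phi_i\prod_{e'\in\cE_i\setminus\{e\}}m_{e'},
 \qquad m_e\propto\nabla_eZ_\alpha,
\end{equation}
where $\propto$ relates nonzero vectors spanning the same line. A solution
is \emph{admissible} if every $Z_i$ is nonzero. Then every $Z_e$ is
nonzero, and so is every $Z_\alpha=\langle n_e,\nabla_eZ_\alpha\rangle$.
The belief at $i$ is
\begin{equation}\label{eq:belief}
 \mu_i=Z_i^{-1}\phi_i\prod_{e\in\cE_i}m_e=Z_e^{-1}n_em_e
 \qquad(e\in\cE_i).
\end{equation}
Unlike \cite{W1}, we allow zero entries in messages. This does not change
the generic count, as we shall see. Eliminating $m$ writes \eqref{eq:bp}
as $n=T(n)$, where the \emph{BP map} $T$ is defined on the open set on
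which all $Z_\alpha$ and $Z_i$ are nonzero. Multiplicity refers to this
system, and \emph{simple} means multiplicity one.

\subsection{Irreducibility and conservation of number}

Let $\cX$ be the set of all parameters together with a fixed point, and
let $\pi$ be its projection to the parameter space.

\begin{proposition}\label{prop:family}
The variety $\cX$ is an open subset of a vector bundle over
$\mathcal B=\{(\phi,m):Z_i\ne0\text{ for all }i\}$, and this description
is defined over $\R$. In particular, $\cX$ is smooth and irreducible, and
it has the same dimension as the parameter space.
\end{proposition}

\begin{proof}
A point of $\mathcal B$ determines $n$ through the first equation in
\eqref{eq:bp}. Since $Z_e\ne0$, we have
$\C^{q_i}=\C n_e\oplus m_e^\perp$. The remaining equations at $\alpha$
say that $Z_\alpha\ne0$, and that $Z_\alpha$ vanishes whenever one
argument $n_e$ is replaced by a vector of $m_e^\perp$. In bases adapted
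to the splittings, the second condition sets distinct entries of
$\psi_\alpha$ equal to zero, $q_i-1$ of them for each incidence. Thus the
linear conditions on $\psi$ have constant rank, equal to the dimension of
the space of messages $m$.
\end{proof}

Let $N$ be the number of points in a generic fiber of $\pi$. They are
simple by generic smoothness. The points of $\cX$ at which a message has
a zero entry form a proper closed subset. Its image has dimension smaller
than that of the parameter space, so generic fixed points have no zero
entries.

The next lemma is the conservation argument used in \cite{W1,W2}.

\begin{lemma}\label{lem:conservation}
The isolated points of any fiber of $\pi$ have total multiplicity at most
$N$. If $N\ge1$ and a fiber has $N$ distinct isolated points, then they
are simple and the fiber has no other point.
\end{lemma}

\begin{proof}
At an isolated point of multiplicity $\ell$, the map $\pi$ is a finite
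holomorphic germ of degree $\ell$ between manifolds of equal dimension.
So every generic parameter near the given one has $\ell$ preimages near
that point. This proves the bound and the simplicity. Since $\cX$ is
irreducible and $\pi$ is dominant, the points with generic image are
dense in $\cX$. An additional point of the fiber could therefore be moved
to a point with generic image, and this image would have at least $N+1$
preimages.
\end{proof}

\section{Corner solutions of a single factor}\label{sec:corner}

In this section the ground field is any algebraically closed field of
characteristic zero. Fix one tensor $\psi$, with multilinear form $Z$,
and a \emph{reference letter} $t_e$ for each of its indices $e$. The
\emph{corner equations} on the product of the projective spaces of the
$n_e$ are
\begin{equation}\label{eq:corner}
 n_e(x)\,\frac{\partial Z}{\partial n_e(x)}=0\qquad(x\ne t_e).
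\end{equation}
When $Z\ne0$, they say that each marginal of the factor belief is
concentrated at its reference letter.

\begin{definition}\label{def:regular}
The tensor $\psi$ is \emph{regular} if, for every choice of reference
letters, every solution of \eqref{eq:corner} is simple and has $Z\ne0$.
\end{definition}

\subsection{Regular tensors}

At a solution of \eqref{eq:corner}, Euler's identity gives
$n_e(t_e)\,\partial Z/\partial n_e(t_e)=Z$. Near a solution with $Z\ne0$
we may therefore normalize $n_e(t_e)=1$ and put
\begin{equation}\label{eq:local}
 m_e(x)=\frac{\partial Z/\partial n_e(x)}{\partial Z/\partial n_e(t_e)},
 \qquad p_e(x)=n_e(x)m_e(x)\qquad(x\ne t_e).
\end{equation}
The corner equations become $p=0$. The \emph{support} of the solution is
the family of sets $I_e=\{x\ne t_e:n_e(x)\ne0\}$. At the solution,
$dp_e(x)=m_e(x)\,dn_e(x)$ for $x\notin I_e$, and
$dp_e(x)=n_e(x)\,dm_e(x)$ for $x\in I_e$. Hence
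\begin{equation}\label{eq:jacobian}
 \det\frac{\partial p}{\partial n}
 =\det\bigl(Z^{-1}\Hess_IZ\bigr)
   \prod_e\Bigl(\prod_{x\in I_e}n_e(x)
   \prod_{x\notin I_e\cup\{t_e\}}m_e(x)\Bigr),
\end{equation}
where $\Hess_I$ is the Hessian in the variables $n_e(x)$ with $x\in I_e$.
So the solution is simple exactly when this Hessian is nonsingular and
$m_e(x)\ne0$ for all $x\notin I_e$.

\begin{lemma}\label{lem:regular}
A generic tensor is regular. A matrix with no vanishing minor is regular.
\end{lemma}

\begin{proof}
A solution with $Z=0$ satisfies \eqref{eq:corner} also for $x=t_e$. It is
then a singular point of $Z=0$ inside the product of the coordinate
subspaces spanned by its nonzero entries. Bertini's theorem excludes this
for generic $\psi$.

Now fix a support $I$. Let $Z_I$ be the restriction of $Z$ to the affine
space on which $n_e(t_e)=1$ and $n_e(x)=0$ for
$x\notin I_e\cup\{t_e\}$. A solution with support $I$ is a critical point
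of $Z_I$. The linear coefficients of $Z_I$ are independent entries of
$\psi$. Generic smoothness, applied to the gradient of the nonlinear
part, shows that its critical points are generically nondegenerate, and
hence finite in number. For $x\notin I_e\cup\{t_e\}$, the constant term
of $\partial Z/\partial n_e(x)$ is an entry of $\psi$ that does not occur
in $Z_I$. Generically this derivative is therefore nonzero at all these
points. This proves the first assertion.

Let $\psi$ be a matrix with no vanishing minor. For nonzero $n,n'$,
\begin{equation}\label{eq:no-null}
 \text{the entrywise products }n\,(\psi n')\text{ and }
 n'\,(\psi^{\T}n)\text{ are not both zero.}
\end{equation}
Otherwise the submatrix indexed by the nonzero entries of $n$ and $n'$
would have both a left and a right null vector, although it has full
rank. Thus every corner solution has $Z\ne0$. Let its reference letters
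be $t,t'$ and its support be $(I,J)$. Then
\begin{equation}\label{eq:matrix-corner}
 \psi_{I,\,J\cup\{t'\}}\,n'=0,\qquad n^{\T}\psi_{I\cup\{t\},\,J}=0.
\end{equation}
These equations force $|I|\le|J|$ and $|J|\le|I|$. For $x\notin I$, the
entry $(\psi n')(x)$ is nonzero because
$\psi_{I\cup\{x\},J\cup\{t'\}}$ is invertible. The same holds on the other
side. Finally,
\begin{equation}\label{eq:matrix-hess}
 \det\bigl(Z^{-1}\Hess_{(I,J)}Z\bigr)
 =(-1)^{|I|}Z^{-2|I|}(\det\psi_{I,J})^2\ne0.\qedhere
\end{equation}
\end{proof}

Regularity is a constructible condition defined over $\mathbb Q$. In
particular, a tensor whose entries are independent indeterminates is
regular.

\subsection{Block derangement numbers}

Let $P=\sum_{|A|\ge2}(|A|-1)z^A$, the sum running over sets of indices of
$\psi$. Let $\Der(k)$ be the coefficient of $z^k$ in $1/(1-P)$.

\begin{lemma}\label{lem:derangement}
A regular tensor has exactly $\Der\bigl((|I_e|)_e\bigr)$ corner solutions
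with given reference letters and given support $(I_e)_e$.
\end{lemma}

\begin{proof}
Choose sets $J_e\not\ni t_e$ of sizes $j_e$. The solutions with
$I_e\subseteq J_e$ for all $e$ are the corner solutions of the subtensor
on the letters $J_e\cup\{t_e\}$. By \eqref{eq:jacobian} they are simple
for the subtensor too. They are the common zeros of $\sum_ej_e$
multilinear forms on $\prod_e\Pp^{j_e}$. By B\'ezout's theorem their
number is $M(j)=(\sum_ej_e)!/\prod_ej_e!$.

By inclusion--exclusion, the number of solutions with support of sizes
$k$ is $\sum_jM(j)\prod_e(-1)^{k_e-j_e}\binom{k_e}{j_e}$. The generating
function of these numbers is
\[
 \sum_jM(j)\prod_e\frac{z_e^{j_e}}{(1+z_e)^{j_e+1}}
 =\frac1{\prod_e(1+z_e)\,\bigl(1-\sum_e\frac{z_e}{1+z_e}\bigr)}
 =\frac1{\sum_A(1-|A|)z^A}=\frac1{1-P}.\qedhere
\]
\end{proof}

\section{Strong-field charts and the generic degree}\label{sec:strong}

\subsection{States}

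Fix regular tensors. For each variable choose a \emph{ranking}, that is,
a permutation $\rho_i$ of its alphabet. For a strong field we use the
ranking in which $|\phi_i(x)|$ decreases as $\rho_i(x)$ increases.

A \emph{state} consists of three pieces of data:
\begin{itemize}
\item a letter $t_i$ for each variable $i$;
\item a set $I_e$ of letters other than $t_i$, for each $e\in\cE_i$;
\item for each factor, a corner solution whose reference letters are the
$t_i$ and whose support is given by the $I_e$.
\end{itemize}
We require that the numbers $c_{i,x}=\#\{e\in\cE_i:x\in I_e\}$ satisfy
\begin{equation}\label{eq:state}
 c_{i,x}\ge2\ \text{ if }\rho_i(x)<\rho_i(t_i),\qquad
 c_{i,x}=0\ \text{ if }\rho_i(x)>\rho_i(t_i).
\end{equation}
Letters of the first kind are called \emph{active}. The \emph{weight} of
the state is the product of $c_{i,x}-1$ over all active letters. Its
corner solutions together form a point $n^0$ of the message space, the
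\emph{center}. The center determines the state, because $t_i$ is the only
letter at which $n_e\nabla_eZ_\alpha$ is nonzero.

\begin{lemma}\label{lem:state-sum}
The weights of all states add up to $Q(\cG)$.
\end{lemma}

\begin{proof}
Fix the sizes $k_e=|I_e|$. By Lemma~\ref{lem:derangement}, a factor
$\alpha$ offers $W_\alpha[k]$ corner solutions for each choice of the
letters and sets. At a variable $i$ with $\rho_i(t_i)=t$, choosing the
sets $I_e$ amounts to choosing, for each of the $t$ active letters $x$,
the set $A=\{e\in\cE_i:x\in I_e\}$. It has at least two elements and
contributes the weight $|A|-1$. The weighted number of choices is the
coefficient of $z^k$ in $P_i^{\,t}$. Summing over $0\le t<q_i$ gives
$W_i[k]$.
\end{proof}

\subsection{The chart of a state}

\begin{proposition}\label{prop:chart}
For each state there is an analytic embedding $w\mapsto n(w)$, defined
near $0$ in the variables $w=(w_{i,x})_{x\ne t_i}$, with $n(0)=n^0$ and
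the following property. The fixed points near $n^0$ without zero entries
are exactly the points $n(w)$ for which all $w_{i,x}\ne0$ and
\begin{equation}\label{eq:power}
 \frac{\phi_i(x)}{\phi_i(t_i)}=w_{i,x}^{\,1-c_{i,x}}\qquad(x\ne t_i).
\end{equation}
\end{proposition}

\begin{proof}
Use the normalization \eqref{eq:local} at each factor, so that
$n_e(t_i)=m_e(t_i)=1$. For messages without zero entries, the first
equation of \eqref{eq:bp} is equivalent to the existence of nonzero
numbers $f_{i,x}$ with
\begin{equation}\label{eq:split}
 p_e(x)=f_{i,x}\quad(e\in\cE_i),\qquad
 f_{i,x}=\frac{\phi_i(x)}{\phi_i(t_i)}\prod_{e\in\cE_i}m_e(x).
\end{equation}
By regularity, $n\mapsto p$ is invertible near $n^0$ and sends $n^0$ to
$0$. The first group of equations in \eqref{eq:split} thus expresses $n$
and $m$ as analytic functions of $f$ near $0$, and $f\mapsto n$ is an
embedding. For $x\in I_e$, the function $n_e(x)$ is a unit and
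$m_e(x)=f_{i,x}/n_e(x)$. For $x\notin I_e$, the function $m_e(x)$ is a
unit by \eqref{eq:jacobian}. Hence
\begin{equation}\label{eq:unit}
 \prod_{e\in\cE_i}m_e(x)=f_{i,x}^{\,c_{i,x}}U_{i,x}(f),\qquad
 U_{i,x}=\prod_{e:\,x\notin I_e}m_e(x)\prod_{e:\,x\in I_e}n_e(x)^{-1},
\end{equation}
and $U_{i,x}(0)\ne0$. The second group of equations becomes
\begin{equation}\label{eq:unit-equation}
 \phi_i(x)/\phi_i(t_i)=f_{i,x}^{\,1-c_{i,x}}/U_{i,x}(f).
\end{equation}
Since $c_{i,x}\ne1$, we can choose roots of the units and put
$w_{i,x}=f_{i,x}U_{i,x}^{1/(c_{i,x}-1)}$. This substitution has an
invertible diagonal derivative at $0$, and it turns
\eqref{eq:unit-equation} into \eqref{eq:power}. The solutions are
admissible, because $Z_i$ is a nonzero multiple of $1+\sum_xf_{i,x}$.
\end{proof}

At a $\delta$-strong field, \eqref{eq:state} shows that all solutions $w$
of \eqref{eq:power} tend to zero with $\delta$. Their number is the
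weight of the state. Different states have different centers. By
Lemmas~\ref{lem:state-sum} and~\ref{lem:conservation},
\begin{equation}\label{eq:lower}
 \text{a sufficiently strong field has $Q(\cG)$ distinct isolated fixed
 points, and } N\ge Q(\cG).
\end{equation}

\subsection{Differentiating the Bethe partition function}

For the opposite inequality we must show that every fixed point
approaches the center of a state. Take the entries of all $\psi_\alpha$,
and further symbols $\gamma_{i,x}$, to be independent indeterminates. Let
$\Bbbk$ be an algebraic closure of $\C(\psi,\gamma)$. Let $\cK$ be the
field of Puiseux series in $\epsilon$ over $\Bbbk$, with valuation $\val$.
It is algebraically closed. Put
\begin{equation}\label{eq:generic-field}
 \phi_i(x)=\gamma_{i,x}\,\epsilon^{\rho_i(x)}.
\end{equation}
The parameters $(\phi,\psi)$ are algebraically independent over $\C$, as
one sees by putting $\epsilon=1$ in a polynomial relation. Hence there
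are exactly $N$ fixed points over $\cK$, and none has a zero entry.

An element of $\cK$ is \emph{integral} if its valuation is nonnegative,
and a \emph{unit} if its valuation is zero. At a fixed point, scale each
$n_e$ so that its entries are integral and at least one is a unit.

\begin{lemma}\label{lem:unit}
With this scaling, every $Z_\alpha$ is a unit.
\end{lemma}

\begin{proof}
Consider the Bethe partition function
\[
 Z_B=\frac{\prod_\alpha Z_\alpha\prod_iZ_i}{\prod_eZ_e}
\]
as a rational function of the message vectors and the parameters. Its
logarithmic gradient in $n_e$ is $\nabla_eZ_\alpha/Z_\alpha-m_e/Z_e$. At
a fixed point the two terms are proportional, and each has pairing $1$
with $n_e$. So this gradient vanishes. The gradient in $m_e$ vanishes for
the same reason.

Fix $\alpha$, and choose $\mathbf x$ so that $n_e(x_e)$ is a unit for
every $e\in\cE_\alpha$. The derivation
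$\partial/\partial\psi_\alpha(\mathbf x)$ extends to $\Bbbk$. Applying it
to each coefficient gives a derivation $\partial$ of $\cK$. It
annihilates $\phi$ and all other entries of $\psi$, and
$\val(\partial u)\ge\val(u)$ for all $u\in\cK$. By the chain rule and
stationarity,
\[
 \frac{\partial Z_B}{Z_B}
 =\frac{\prod_{e\in\cE_\alpha}n_e(x_e)}{Z_\alpha}.
\]
The left side is integral, and the numerator on the right is a unit.
Thus $\val(Z_\alpha)\le0$. Since $Z_\alpha$ is integral, it is a unit.
\end{proof}

\begin{proposition}\label{prop:upper}
Every fixed point over $\cK$ reduces to the center of a state. The number
of fixed points reducing to a given center is at most the weight of its
state. Consequently $N\le Q(\cG)$.
\end{proposition}

\begin{proof}
Take $m_e=\nabla_eZ_\alpha/Z_\alpha$. By Lemma~\ref{lem:unit} its entries
are integral, and $Z_e=1$. So $\mu_i=n_em_e$ is integral. Its entries sum
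to one, so at least one is a unit.

Suppose that $\mu_i(x)$ and $\mu_i(y)$ are both units. Then $m_e(x)$ and
$m_e(y)$ are units for every $e\in\cE_i$. By \eqref{eq:belief}, the ratio
$\phi_i(x)/\phi_i(y)$ is a unit, and \eqref{eq:generic-field} gives
$x=y$. Hence exactly one letter $t_i$ has a unit belief.

It follows that the reduction of $n$ solves the corner equations of each
factor, with reference letters $t_i$. Let $(I_e)$ be its support. The
tensors are regular over $\Bbbk$. We may renormalize by units as in
\eqref{eq:local}. Then $n_e(x)$ is a unit for $x\in I_e$, and $m_e(x)$ is
a unit for $x\notin I_e$. Equations \eqref{eq:split} hold with
$f_{i,x}=\mu_i(x)/\mu_i(t_i)$, which has positive valuation. They give
\[
 \rho_i(x)-\rho_i(t_i)=(1-c_{i,x})\val(f_{i,x})\qquad(x\ne t_i).
\]
This implies \eqref{eq:state}, so the reduction is the center of a state.

The construction of Proposition~\ref{prop:chart} works equally with
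formal power series over $\Bbbk$. Such series can be evaluated at
elements of $\cK$ of positive valuation, since finitely many such
elements lie in a common ring $\Bbbk[[\epsilon^{1/L}]]$. A fixed point
reducing to the given center is therefore determined by a solution $w$ of
\eqref{eq:power}. The number of these solutions is the weight of the
state. Lemma~\ref{lem:state-sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By \eqref{eq:lower} and Proposition~\ref{prop:upper}, we have $N=Q(\cG)$.
The term $k=0$ shows that $Q(\cG)\ge1$. Lemma~\ref{lem:conservation} now
gives the bound in (i). For fixed regular tensors, it also shows that the
points in \eqref{eq:lower} are simple and exhaust their fiber. There are
finitely many rankings, so one $\delta$ serves for all of them. The
fields whose fiber consists of $Q(\cG)$ simple points form a
constructible set. This set contains the strong fields, which are open in
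the usual topology. It therefore contains a nonempty Zariski open set.
\end{proof}

\subsection{Special cases}

\begin{corollary}\label{cor:special}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If all variables are binary, the generic number of fixed points is
\[
 \sum_{S\subseteq\cE}\ \prod_{i\in V}\varphi(d_S(i))
 \prod_{\alpha\in F}D_{d_S(\alpha)},
\]
where $D_0,D_1,\ldots=1,0,1,2,9,\ldots$ are the derangement numbers.
\item A tensor network with generic tensors, no open legs, and bond
dimensions $q_b$ has exactly
$\sum_k\prod_\alpha\Der\bigl((k_b)_{b\ni\alpha}\bigr)$ fixed points. The
sum is over all labels $0\le k_b<q_b$ on the bonds.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) all labels are $0$ or $1$. The inclusion--exclusion formula in
Lemma~\ref{lem:derangement} gives
$\Der(1^d)=\sum_j(-1)^{d-j}\binom dj\,j!=D_d$. In (b) each bond is a
variable with two incidences, so $W_b=\sum_{t<q_b}(z_ez_{e'})^t$. Its
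field can be absorbed into an adjacent tensor without changing the number
of fixed points.
\end{proof}

\begin{remark}
Real Ising models always have finite fibers \cite{W2}, but the word
``isolated'' in Theorem~\ref{thm:degree}(i) is needed for larger
alphabets. On a cycle, a fixed point is a pair of left and right
eigenlines of the transfer matrix that have a nonzero eigenvalue and a
nonzero pairing. For the three-state Potts model with edge matrices
$I+\mathbf1\mathbf1^{\T}$ and constant fields, one eigenspace has
dimension two. The fiber is then infinite.
\end{remark}

\section{Total positivity and the real fixed points}\label{sec:real}

From now on the model is pairwise and totally positive, and the fields
are positive. All minors of an edge matrix are nonzero, so the matrix is
regular. Moreover, its minors of any given size have a common sign.

\subsection{A maximum principle for cumulative beliefs}

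For $u,v\in\R^q$, put
\[
 M_r(u,v)=\sum_{x<r}u(x)v(x)\quad(0\le r\le q),\qquad
 H(u,v)=\max_rM_r(u,v).
\]
For $0<r<q$, the \emph{gap} $r$ is the position between the entries $r-1$
and $r$. Suppose that $u$ and $v$ have no zero entries and that the
maximum is attained at a gap. Then $uv$ changes sign there, so exactly
one of $u$ and $v$ does. Call the ordered pair $(u,v)$ \emph{steep} if
the maximum is attained at some gap at which $v$ changes sign, or
equivalently at which $u$ does not.

We use two classical facts \cite{Whitney,Loewner}; see also
\cite{Pinkus}. A square matrix with nonnegative minors is a limit of
totally positive matrices. A square totally positive matrix is a product
of positive diagonal matrices and matrices $I+aE_{j,j\pm1}$ with $a>0$,
where $E_{j,l}$ is a matrix unit.

\begin{lemma}\label{lem:edge}
Let $\psi$ be a totally positive matrix, possibly rectangular. Suppose
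that $n$, $n'$ and $\psi n'$ have no zero entries. If $(n,\psi n')$ is
steep and its maximum is attained only once, then
\[
 H(\psi^{\T}n,n')\ge H(n,\psi n').
\]
\end{lemma}

\begin{proof}
Let $C_j$ be the matrix that repeats the $j$th entry of a vector. Its
transpose adds two neighboring entries. Call a matrix \emph{elementary}
if it is a positive diagonal matrix, some $C_j$, or some $C_j^{\T}$.

Let $A$ be elementary, and suppose that $u,v,Av,A^{\T}u$ have no zero
entries. We claim that if $(u,Av)$ is steep, then $(A^{\T}u,v)$ is steep
and $H(A^{\T}u,v)\ge H(u,Av)$. For diagonal $A$, neither the partial sums
nor the signs change.

If $A=C_j$, the new list of partial sums is the old one with one term
deleted. The deleted term belongs to the gap between the two equal
entries of $C_jv$. Since $C_jv$ changes sign at the gap that makes the
pair steep, that gap survives. It is still maximal, and $v$ changes sign
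there.

If $A=C_j^{\T}$, the new list is the old one with one term inserted, so
the maximum does not decrease. If the maximum is attained at the new gap,
the pair is steep, because $C_ju$ has equal entries on its two sides.
Otherwise the old gap is still maximal, and $C_ju$, like $u$, does not
change sign there. This proves the claim.

Next, $\psi$ is a limit of products of elementary matrices. Indeed,
$I+aE_{j,j\pm1}$ acts by repeating an entry, scaling one copy, and adding
that copy to its other neighbor. This settles the case of square matrices
with nonnegative minors. A rectangular $\psi$ can be padded with zero
rows or columns to such a square matrix. It is recovered by composing
with deletions of the last coordinate, or with their transposes. Deleting
the last coordinate is the limit, as $a\to0$, of scaling it by $a$ and
adding it to its neighbor.

In an approximating product, insert generic diagonal matrices close to
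the identity between the factors and at both ends. Elementary matrices
have no zero row or column. So every entry of each intermediate vector,
obtained by propagating $n$ from the left or $n'$ from the right, is a
nonzero polynomial in the inserted entries. Generically none of them
vanishes. The hypothesis on $(n,\psi n')$ is open in $\psi$, so it holds
for all close approximations. Apply the claim to one factor at a time,
and pass to the limit.
\end{proof}

\begin{proposition}\label{prop:max}
Every real fixed point satisfies \eqref{eq:max}.
\end{proposition}

\begin{proof}
Write $M_{i,r}=\sum_{x<r}\mu_i(x)$, and suppose that
$|M_{i,r}-\frac12|\ge\frac12$ at some gap. We first perturb the model. By
Proposition~\ref{prop:family}, every small real change of the messages
$m$ is realized by a fixed point of a nearby real model with the same
fields. That model is still totally positive. Multiplication $\R^d\to\R$
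is an open map. By \eqref{eq:belief}, the numbers $M_{i,r}$ with
$0<r<q_i$ can therefore be moved freely and independently. So we may
assume that no belief has a zero entry, that the numbers
$|M_{i,r}-\frac12|$ are pairwise distinct, and that the largest exceeds
$\frac12$.

Let the largest occur at $(i,r)$. Reversing all alphabets preserves the
class of models and replaces each $M_{i,r}$ by $1-M_{i,q_i-r}$. Hence we
may assume $M_{i,r}>1$. This is then the unique largest partial sum of
$\mu_i$, and $\mu_i$ changes sign at the gap $r$. Since $\phi_i$ is
positive, some incoming message $m_e$ changes sign there.

Let $\psi$ be the matrix of the corresponding edge, with rows indexed by
the letters of $i$. Let $e'$ be its other incidence, at the vertex
$j\ne i$. Scale the messages so that $n_e^{\T}\psi n_{e'}=1$. Then
\[
 \mu_i=n_e\,(\psi n_{e'}),\qquad \mu_j=(\psi^{\T}n_e)\,n_{e'},
\]
and the pair $(n_e,\psi n_{e'})$ is steep. Apply Lemma~\ref{lem:edge},
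after reversing the alphabet of $j$ if necessary. It gives an $s$ with
$M_{j,s}\ge M_{i,r}$ or $1-M_{j,s}\ge M_{i,r}$. In either case
$0<s<q_j$ and $|M_{j,s}-\frac12|\ge|M_{i,r}-\frac12|$. This contradicts
the choice of $(i,r)$.
\end{proof}

In particular, $\mu_i(0)$ and $\mu_i(q_i-1)$ are positive. So the first
and last entries of all messages are nonzero, and
\[
 s_e=\sgn\bigl(n_e(0)\,n_e(q_i-1)\bigr)
    =\sgn\bigl(m_e(0)\,m_e(q_i-1)\bigr)
\]
is locally constant on the set of real fixed points. The sector $S$ is
defined by $s_e=-1$ on the edges of $S$ and $s_e=1$ elsewhere.

\subsection{The index of a sector}

Regard the BP map $T$ as a partially defined self-map of a product of
real projective spaces. A compact set of fixed points that is open in the
fixed point set has an integer \emph{fixed point index} \cite{Dold}. The
index is additive, it vanishes for the empty set, and it is invariant
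under homotopies with compact fixed set. At a simple fixed point it
equals $\sgn\det(I-DT)$.

\begin{proposition}\label{prop:compact}
The pairs $(\phi,n)$ with $\phi$ in a compact set of positive fields and
$n$ a real fixed point form a compact set. Each sector is compact, and
its index does not depend on $\phi$.
\end{proposition}

\begin{proof}
Take a sequence of such pairs. Represent each $n_e$ by a unit vector, and
put $m_e=\nabla_eZ_\alpha$, so that $n_em_e=Z_\alpha\mu_i$. The beliefs
are bounded by Proposition~\ref{prop:max}. After passing to a
subsequence, the fields, messages and beliefs all converge.

If some $Z_\alpha$ tended to zero, the limits of the two messages
entering $\alpha$ would contradict \eqref{eq:no-null}. So each $Z_\alpha$
has a nonzero limit. The limit of $\mu_i$ has sum one, and hence a
nonzero entry. At that letter, all $m_e$ with $e\in\cE_i$ have nonzero
limits. Thus $\phi_i\prod_em_e$ has a nonzero limit proportional to that
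of $\mu_i$, and $Z_i\ne0$ in the limit. The equations \eqref{eq:bp}
therefore persist, and the limit is a fixed point.

The signs $s_e$ are locally constant on this compact set. So along any
path of positive fields, a sector is a compact and relatively open part
of the fixed set. Its index is constant by homotopy invariance, and the
space of positive fields is connected.
\end{proof}

\subsection{Signs and indices at strong field}

Call a state \emph{even} if all its numbers $c_{i,x}$ are even. In a
state of a pairwise model, the two sets $I_e$ on an edge $\alpha$ have
the same size $k_\alpha$. They determine the corner solution, which is
real, through \eqref{eq:matrix-corner}.

\begin{proposition}\label{prop:signs}
Let the field be positive and sufficiently strong. The chart of a state
contains exactly one real fixed point if the state is even, and none
otherwise. The real fixed point of an even state lies in the sector
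$\{\alpha:k_\alpha\text{ odd}\}$. It is positive exactly when $k=0$, and
its index is
\begin{equation}\label{eq:index}
 \prod_{(i,x)\ \mathrm{active}}(-1)^{c_{i,x}/2-1}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Signs at the center.}
Let $(t_i,x]$ denote the letters from $t_i$ to $x$ in the natural order of
the alphabet, in either direction, with $t_i$ excluded and $x$ included.
We claim that, at the center, both $n_e(x)$ for $x\in I_e$ and $m_e(x)$
for $x\notin I_e$ have the sign
\begin{equation}\label{eq:sign}
 (-1)^{|I_e\cap(t_i,x]|}.
\end{equation}
Use the notation of \eqref{eq:matrix-corner}, with $I=I_e$, and recall
that minors of equal size have equal signs. By Cramer's rule, $n_e$
alternates in sign along $I\cup\{t\}$. Also $m_e(x)$ is a fixed multiple
of the determinant with columns $J\cup\{t'\}$, first row $x$, and
remaining rows $I$. Sorting the rows produces the sign
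$(-1)^{\#\{y\in I:y<x\}}$. The claim follows from
$n_e(t_i)=m_e(t_i)=1$. By \eqref{eq:unit},
\begin{equation}\label{eq:unit-sign}
 \sgn U_{i,x}(0)=(-1)^{\sum_{y\in(t_i,x]}c_{i,y}}.
\end{equation}

\emph{Real solutions.}
The functions $n(f)$ and $U_{i,x}(f)$ have real coefficients, so a fixed
point in the chart is real exactly when $f$ is real. If the state is not
even, choose $(i,x)$ such that $x$ is the only letter of $(t_i,x]$ with
odd $c_{i,x}$. For small real $f$ we then have $U_{i,x}(f)<0$, while the
exponent $1-c_{i,x}$ is even. So \eqref{eq:unit-equation} has no real
solution.

If the state is even, all $U_{i,x}(0)$ are positive. Choose positive
roots in the definition of $w$, so that $w$ is real exactly when $f$ is.
The exponents in \eqref{eq:power} are odd, so there is one real solution,
and it has $f>0$. Since $n_e(x)m_e(x)=f_{i,x}>0$, both messages have the
sign \eqref{eq:sign} at every letter. Hence $s_e=(-1)^{|I_e|}$, and the
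messages are positive exactly when all $I_e$ are empty.

\emph{The index.}
Use the coordinates $\log|n_e(x)|$ with $x\ne t_i$. Put
$\Pi=\partial\log|m|/\partial\log|n|$. Let $B$ be the matrix with rows
$(e,x)$ and columns $(i,x)$ whose entry is $1$ when $e\in\cE_i$ and the
letters agree, and $0$ otherwise. Then $DT=(BB^{\T}-I)\Pi$. We have
\[
 I+\Pi=\frac{\partial\log|p|}{\partial\log|n|},\qquad
 \Lambda:=\Pi(I+\Pi)^{-1}=\frac{\partial\log|m|}{\partial\log|p|}.
\]
Since $I-DT=(I-BB^{\T}\Lambda)(I+\Pi)$, it follows that
\begin{equation}\label{eq:factorization}
 \det(I-DT)=\det(I-B^{\T}\Lambda B)\,\det(I+\Pi).
\end{equation}
On the chart, $\log|p|=B\log|f|$. By \eqref{eq:unit},
\[
 B^{\T}\Lambda B=\diag(c_{i,x})+\frac{\partial\log|U|}{\partial\log|f|},
\]
and the last term tends to zero with $f$. So the first determinant on the
right of \eqref{eq:factorization} has the sign of $\prod(1-c_{i,x})$.
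This is one factor $-1$ for each active letter.

The second determinant equals
$\det(\partial p/\partial n)/\prod_{e,x}m_e(x)$. By \eqref{eq:jacobian}
and \eqref{eq:matrix-hess}, its sign near the center is
\[
 \prod_\alpha(-1)^{k_\alpha}\prod_e\prod_{x\in I_e}
 \sgn\frac{n_e(x)}{m_e(x)}=(-1)^{\sum_\alpha k_\alpha},
\]
because $f>0$. Finally, $\sum_\alpha k_\alpha=\frac12\sum c_{i,x}$.
Multiplying the two signs gives \eqref{eq:index}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Part (i) is Proposition~\ref{prop:max}. By Theorem~\ref{thm:degree}(ii),
the charts contain all fixed points at strong field. Counting as in
Lemma~\ref{lem:state-sum}, the number of even states with given $k$ is
$\prod_iW_i^+[k]$. The sum of their signs \eqref{eq:index} is
$\prod_iW_i^-[k]$. There is exactly one state with $k=0$. So
Proposition~\ref{prop:signs} proves (iii), and it shows that the sector
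$S$ has index $\Delta_S$ at strong field. By
Proposition~\ref{prop:compact}, the index is $\Delta_S$ at every positive
field.

Suppose that $R(\phi)$ is finite. Near a real fixed point of multiplicity
$\ell$, a small real regular value of $n-T(n)$ has at most $\ell$
preimages. Hence the local index has absolute value at most $\ell$.
Summing over the disjoint sectors completes the proof of (ii).

For (iv), a vertex of degree at most three has $W_i^-=W_i^+$. At a binary
vertex, a nonzero term has labels $0$ or $1$, and these are determined by
$S$. There $W_i^-[k]=\pm W_i^+[k]$, with a sign depending only on $S$. So
the nonzero terms of $\Delta_S$ have a common sign, and
$\sum_S|\Delta_S|=\Qev(G)$. Parts (ii) and (iii) now give
\eqref{eq:min}. The last assertion is Example~\ref{ex:eight}.
\end{proof}

\subsection{A ternary vertex of degree four}

\begin{example}[Strong fields need not minimize the real count]
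\label{ex:eight}
Join a ternary vertex $o$ to each of two binary vertices $u,v$ by two
parallel edges. Only four labelings contribute, according to which of the
two pairs of edges carry the label $1$. The coefficients of
$z_1z_2z_3z_4$ in $W_o$, $W_o^+$ and $W_o^-$ are $6+3$, $6+1$ and $6-1$.
The other three labelings contribute $1$ each. Therefore
\[
 Q=12,\qquad \Qev=10,\qquad \sum_S|\Delta_S|=8.
\]

Choose $0<\theta_0<\theta_1<\theta_2<\pi/2$. Put on both edges $ou$ the
totally positive $3\times2$ matrix $\psi$ with rows
$(\cos\theta_x,\sin\theta_x)$. Define $\psi'$ on the edges $ov$ in the
same way from angles $\theta'_x$. Take the field $(1,1)$ at $u$ and $v$,
and a positive field $\phi$ at $o$.

Let $a_1,a_2$ be the messages leaving $u$, and $b_1,b_2$ those leaving
$v$. They determine a fixed point. The BP equations say that $a_1$ and
$a_2$ are eigenvectors of the symmetric matrix
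\[
 A=\psi^{\T}\diag\bigl(\phi\,(\psi'b_1)(\psi'b_2)\bigr)\psi,
\]
and symmetrically for $b_1,b_2$. Admissibility gives
$a_1^{\T}Aa_2\ne0$, so the two eigenvalues are equal and nonzero. We
bound the number of real fixed points in two cases.

Suppose that $a_1\ne a_2$ in $\Pp^1$. Then $A$ is a nonzero scalar matrix.
The map $y\mapsto\psi^{\T}\diag(y)\psi$ is an isomorphism from $\R^3$ to
the symmetric $2\times2$ matrices. So $\phi\,(\psi'b_1)(\psi'b_2)$ is
determined up to scale. It has entries of both signs, since the
off-diagonal entry of $A$ vanishes, and therefore $b_1\ne b_2$. A binary
quadratic form is determined by its values at the three rows of $\psi'$,
so the unordered pair $\{b_1,b_2\}$ is determined. By symmetry, so is
$\{a_1,a_2\}$. The same argument applies if we start from $b_1\ne b_2$.
This case gives at most four fixed points.

In the remaining case, $a_1=a_2=(\cos\xi,\sin\xi)$ and
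$b_1=b_2=(\cos\xi',\sin\xi')$. The eigenvector conditions make
$(\xi,\xi')$ a critical point of
\[
 \Phi=\sum_x\phi(x)\cos^2(\xi-\theta_x)\cos^2(\xi'-\theta'_x)
\]
on $(\R/\pi\mathbb Z)^2$. For the limiting values $\theta=(0,0,\pi/2)$,
$\theta'=(0,\pi/2,\pi/2)$ and $\phi=(1,2,1)$, we get
$\Phi=1+\cos^2\xi-\cos^2\xi'$. This is a Morse function with four
critical points. The number remains four for nearby values, which include
strictly increasing angles in $(0,\pi/2)$.

Fix such angles. A small change of the fields at $u$ and $v$ can be
absorbed into $\theta,\theta',\phi$, by multiplying the columns of both
parallel edge matrices by the square roots of the field. So there are at
most eight distinct real fixed points on a nonempty open set of positive
fields. By Theorem~\ref{thm:degree}(ii), some of these fields have only
simple fixed points. Together with Theorem~\ref{thm:real}(ii), this gives
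$\min_\phi R(\phi)=8$.
\end{example}

\section*{Discussion}

Theorem~\ref{thm:degree} settles the generic complex count for all
discrete factor graphs. In the formula, a factor behaves like a variable
with an infinite alphabet. For factors that are not regular, such as
Potts interactions with at least four states or hard constraints, the
theorem gives only an upper bound.

The real count is less complete. When a nonbinary vertex has degree at
least four, we prove
\[
 \sum_S|\Delta_S|\le\min_\phi R(\phi)\le\Qev(G).
\]
The second inequality can be strict, and we do not know the exact minimum
in general. We have also not extended the edge-incidence ring of
\cite{W1}, whose total Betti number is \eqref{eq:binary}. Whether
\eqref{eq:Q} has a comparable interpretation by syzygies remains open.

\end{document}
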